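# Exact relations between coherence measures beyond $X$ states: When does the $l_1$ norm order quantum states?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Different measures of coherence order quantum states differently. We determine how far they can disagree, for arbitrary mixed states. If a state has $l_1$ norm of coherence $b$, its skew information based coherence is at most $1-(2k-b)/[k(k+1)]$, where $k=\lfloor b\rfloor+1$. This bound is attained for every $b$, and all states attaining it are identified. It is the optimal form of the Barnum–Knill bound for pure-state ensembles, and it extends to the Tsallis coherence measures of every order in $[1/2,1)$. In dimension $d$ we also find the exact lower boundary. For $b\ge d-2$ we prove that a pure state maximizes both the skew information based coherence and the relative entropy of coherence. For the relative entropy, this confirms a numerical observation of Rana, Parashar, Winter and Lewenstein. Complete joint ranges follow for qutrits and for $X$ states, together with an exact ordering criterion.

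## I. INTRODUCTION

The resource theory of coherence [1] admits many quantifiers. Three with closed forms are the relative entropy of coherence $C_{\rm rel}$, the $l_1$ norm of coherence $C_{l1}$, and the skew information based measure $C_{\rm skew}$ [2]. Such measures need not rank two states in the same way [3]. Mishra, Thapliyal, Pathak and Venugopalan [4] exhibited this for all three by sampling two-qubit $X$ states. They also identified from their plots the families that appear to bound $C_{\rm rel}$ and $C_{\rm skew}$ at a given $C_{l1}$.

Several analytical results are available. Rana, Parashar and Lewenstein [5] conjectured that $C_{\rm rel}\le C_{l1}$ when entropy is measured in bits. Rana, Parashar, Winter and Lewenstein [6] proved that $C_{\rm rel}\le\log(1+C_{l1})$, and found the exact ranges for qubits and for pure states. Their numerical study suggested that the largest $C_{\rm rel}$ at a given $C_{l1}$ belongs to a pure state whenever $C_{l1}\ge d-2$. For the skew information, the best general bound that we can extract from the literature is

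$$C_{\rm skew}\le\min\left\{\frac{C_{l1}}{2},\ \frac{C_{l1}}{1+C_{l1}}\right\}.\tag{1}$$

The first term is the Barnum–Knill bound [7], in the form given in Ref. [8]. The second follows from Ref. [6] and the Rényi inequality $-\log(1-C_{\rm skew})\le C_{\rm rel}$.

Here we ask which pairs of values actually occur, without restricting the form of the state. We show that (1) is not optimal at any non-integer $C_{l1}>1$, and we replace it by the optimal bound, which is a polygon. We then treat fixed dimensions and prove the statement suggested in Ref. [6].

Section II recalls the measures and Section III introduces the extremal states. Section IV contains the three theorems and their proofs. Section V applies them to the ordering problem, and Section VI concludes.

## II. MEASURES OF COHERENCE

Fix a basis $\{|i\rangle\}_{i=1}^d$. Logarithms are natural from now on.

### A. Relative entropy and $l_1$ norm of coherence

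These measures are [1]

$$C_{\rm rel}(\rho)=S(\rho_{\rm diag})-S(\rho),\qquad C_{l1}(\rho)=\sum_{i\ne j}|\rho_{ij}|.$$

We write $N(\rho)=\sum_{i,j}|\rho_{ij}|$, which equals $1+C_{l1}(\rho)$ for a state.

### B. Skew information based measure

Yu's measure [2] is

$$C_{\rm skew}(\rho)=1-\sum_i\langle i|\sqrt\rho\,|i\rangle^2 .$$

Let $\rho_{ij}=\sqrt{p_ip_j}\,\langle\psi_i|\psi_j\rangle$ be the Gram matrix of a pure-state ensemble. Then $1-C_{\rm skew}(\rho)$ is the success probability of the pretty good measurement on that ensemble [9].

### C. Tsallis measures

For $0<\alpha<1$, put $\gamma=1/\alpha-1$ and

$$Q_\alpha(\rho)=\sum_i\langle i|\rho^\alpha|i\rangle^{1/\alpha}=\max_\delta\big({\rm Tr}\,\rho^\alpha\delta^{1-\alpha}\big)^{1/\alpha},\tag{2}$$

where $\delta$ runs over incoherent states. The quantity $C_\alpha=(1-Q_\alpha)/(1-\alpha)$ is a strongly monotone coherence measure [10]. We have $C_{\rm skew}=1-Q_{1/2}$, and $C_\alpha\to C_{\rm rel}$ as $\alpha\to1$.

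We also evaluate $N$ and $Q_\alpha$ on unnormalized positive semidefinite matrices. Both are homogeneous of degree one and additive over direct sums.

## III. $X$ STATES AND THE EXTREMAL FAMILIES

An $X$ state is a direct sum of two $2\times2$ blocks, on $\{|00\rangle,|11\rangle\}$ and $\{|01\rangle,|10\rangle\}$. Two boundary families appear in Ref. [4]: the maximally nonlocal mixed states (MNMSs) and a family called $\rho_L$. They are special cases of the following states.

Let $\Omega_k$ be the $k\times k$ matrix with all entries $1/k$. This maximally coherent state has $N=k$ and $Q_\alpha=k^{-\gamma}$. For $k-1\le b\le k$, define

$$\omega_b=(k-b)\,\Omega_k\oplus(b-k+1)\,\Omega_{k+1}.$$

For $0\le b\le d-1$, define the isotropic state

$$\iota_{d,b}=\Big(1-\frac b{d-1}\Big)\frac Id+\frac b{d-1}\,\Omega_d .$$

Both have $C_{l1}=b$. The family $\rho_L$ is $\omega_b$ with $k=1$, and the MNMSs are $\iota_{2,b}$.

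For a fixed dimension $d=k+1$ we also need the pure states

$$|\psi_y\rangle=\frac{|1\rangle+\dots+|k\rangle+y|d\rangle}{\sqrt n},\qquad n=k+y^2,\quad 0\le y\le1 .$$

Their values of $1+C_{l1}$, $1-C_{\rm skew}$ and $C_{\rm rel}$ are, respectively,

$$N_y=\frac{(k+y)^2}{n},\qquad P_y=\frac{k+y^4}{n^2},\qquad H_y=\ln n-\frac{y^2}{n}\ln y^2 .$$

As $y$ goes from $0$ to $1$, $N_y$ increases from $d-1$ to $d$.

## IV. RELATIONS BETWEEN THE MEASURES

### A. Largest coherence at a given $l_1$ norm

Let

$$\Lambda_k(\nu)=(k+1-\nu)\,k^{-\gamma}+(\nu-k)\,(k+1)^{-\gamma}$$

be the line meeting the curve $\nu^{-\gamma}$ at $\nu=k$ and $\nu=k+1$.

**Theorem 1.** *Let $1/2\le\alpha<1$ and let $k\ge1$ be an integer. Every state, in every finite dimension, satisfies*

$$Q_\alpha(\rho)\ge\Lambda_k\big(1+C_{l1}(\rho)\big).\tag{3}$$

*Equality holds if and only if, up to a permutation and a diagonal unitary, $\rho$ is a direct sum of multiples of $\Omega_k$, multiples of $\Omega_{k+1}$, and zeros. For $0<\alpha<1/2$ the same holds whenever $k\ge2\gamma$.*

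At $\alpha=1/2$, with $b=C_{l1}(\rho)$ and the best choice of $k$, this reads

$$C_{\rm skew}(\rho)\le U(b):=1-\frac{2k-b}{k(k+1)},\qquad k=\lfloor b\rfloor+1,\tag{4}$$

and $\omega_b$ attains the bound. The first three edges of $U$ are $b/2$, $(2+b)/6$ and $(6+b)/12$.

The same polygon occurs in the classical Dawson–Sankoff inequality [11], and Gram matrices with repeated orthogonal blocks are extremal for related frame energies [12]. The difficulty here is that neither the diagonal nor the spectrum of $\rho$ is constrained. We handle it by rescaling one suitably chosen basis vector.

Let $\rho\ne0$ be positive semidefinite and put $a_j=\langle j|\rho^\alpha|j\rangle$. **Choose $i$ so that $a_i$ is largest**, and set

$$q=\rho_{ii},\qquad \nu=\frac1q\sum_j|\rho_{ij}|\ge1,\qquad x=\Big(\frac{q^\alpha}{a_i}\Big)^{1/(1-\alpha)} .$$

Then $a_i^{1/\alpha}=q\,x^{-\gamma}$. With $E=|i\rangle\langle i|$, let $\rho_\tau=e^{\tau E/2}\rho\,e^{\tau E/2}$. A dot denotes $d/d\tau$ at $\tau=0$. Directly from the entries, ${\rm Tr}\,\dot\rho=q$ and $\dot N=q\nu$.

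**Lemma 1.** *$Q_\alpha(\rho_\tau)$ is differentiable, and $\dot Q_\alpha\ge q\,x^{-\gamma}$.*

*Proof.* We use the representation

$$\rho_\tau^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty z^{\alpha-1}Y_z\,dz,\qquad Y_z=\rho_\tau(\rho_\tau+z)^{-1}.$$

Since $\partial_\tau\rho_\tau=(E\rho_\tau+\rho_\tau E)/2$, the resolvent identity gives

$$\partial_\tau Y_z=\tfrac12(EY_z+Y_zE)-Y_zEY_z .$$

The norm of this derivative is at most $2\min\{1,\|\rho_\tau\|/z\}$. We may therefore differentiate under the integral, even when $\rho$ is singular. This gives $\dot a_j=\delta_{ij}a_i-W_{jj}$, where

$$W=\frac{\sin\pi\alpha}{\pi}\int_0^\infty z^{\alpha-1}Y_zEY_z\,dz\ \ge0 .$$

For $\lambda\ge0$,

$$\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{z^{\alpha-1}\lambda^2}{(\lambda+z)^2}\,dz=(1-\alpha)\lambda^\alpha ,$$

so ${\rm Tr}\,W=(1-\alpha)a_i$. Because $a_j\le a_i$ for all $j$,

$$\dot Q_\alpha=\frac1\alpha\sum_ja_j^\gamma\,\dot a_j\ge\frac{a_i^\gamma}{\alpha}\,(a_i-{\rm Tr}\,W)=a_i^{1/\alpha}.\qquad\blacksquare$$

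Define the increasing function $\varphi(\nu)=\lfloor\nu\rfloor+(\nu-\lfloor\nu\rfloor)^2$. Numbers $t_j\in[0,1]$ obey $\sum_jt_j^2\le\varphi(\sum_jt_j)$, because at fixed sum the left side is largest when at most one $t_j$ is fractional.

**Lemma 2.** *$x\le\varphi(\nu)$.*

*Proof.* The function $\mu(s)=\langle i|\rho^s|i\rangle$ is positive and log-convex for $s>0$. Put $B^2=\mu(\alpha)\mu(2-\alpha)$. Log-convexity gives $B\ge\mu(1)=q$. The Cauchy–Schwarz inequality for the vectors $\rho^{\alpha/2}|j\rangle$ and $\rho^{1-\alpha/2}|i\rangle$ gives

$$|\rho_{ij}|^2\le a_j\,\mu(2-\alpha)\le B^2 .\tag{5}$$

Hence $t_j=|\rho_{ij}|/B$ lies in $[0,1]$, and $\sum_jt_j=q\nu/B\le\nu$.

The mean slope of $\ln\mu$ on $[2-\alpha,2]$ is at least its mean slope on $[\alpha,1]$. Therefore

$$\sum_jt_j^2=\frac{\mu(2)}{\mu(2-\alpha)\,\mu(\alpha)}\ge\Big(\frac{\mu(1)}{\mu(\alpha)}\Big)^{\alpha/(1-\alpha)}\frac1{\mu(\alpha)}=x .$$

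It follows that $x\le\varphi(\sum_jt_j)\le\varphi(\nu)$. $\blacksquare$

**Lemma 3.** *Under the hypotheses of Theorem 1, $\varphi(\nu)^{-\gamma}\ge\Lambda_k(\nu)$ for all $\nu\ge1$, with equality only at $\nu=k$ and $\nu=k+1$.*

*Proof.* Outside $[k,k+1]$, use $\varphi(\nu)\le\nu$ and the strict convexity of $\nu^{-\gamma}$.

Inside, consider $g(y)=(k+y^2)^{-\gamma}-\Lambda_k(k+y)$ on $[0,1]$. It vanishes at both ends, and $g''$ has the sign of $(2\gamma+1)y^2-k$. Thus $g$ is strictly concave on an initial interval and strictly convex on the rest, if any. If $g'(1)\le0$, then $g>0$ on the convex part except at $y=1$, and hence on all of $(0,1)$.

The condition $g'(1)\le0$ is equivalent to

$$(1+1/k)^\gamma\le1+\frac{2\gamma}{k+1}.$$

For $\gamma\le1$ it follows from Bernoulli's inequality. For $\gamma>1$ and $k\ge2\gamma$, we have $(1+1/k)^\gamma\le e^{\gamma/k}\le1+4\gamma/(3k)\le1+2\gamma/(k+1)$. $\blacksquare$

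*Proof of Theorem 1.* Write $\Lambda_k(\nu)=c_0-c_1\nu$, and define the homogeneous function

$$\Phi(\rho)=Q_\alpha(\rho)+c_1N(\rho)-c_0\,{\rm Tr}\,\rho .$$

The three lemmas give, at every $\rho\neq0$,

$$\dot\Phi\ge q\,[x^{-\gamma}-\Lambda_k(\nu)]\ge q\,[\varphi(\nu)^{-\gamma}-\Lambda_k(\nu)]\ge0 .\tag{6}$$

Let $\rho$ minimize $\Phi$ over the compact set of $d$-dimensional states, with minimum $\Phi_0$. By homogeneity, $\Phi(\rho_\tau)-\Phi_0{\rm Tr}\,\rho_\tau$ is non-negative for all real $\tau$, and it vanishes at $\tau=0$. Hence $\dot\Phi=\Phi_0q$. By (6), $\Phi_0\ge0$, which proves (3).

The listed direct sums have $\Phi=0$ by additivity. Conversely, suppose that $\Phi(\rho)=0$. Then $\rho$ is a minimizer, so $\dot\Phi=0$, and (6) forces $x=\nu\in\{k,k+1\}$. The chain

$$x\le\sum_jt_j^2\le\sum_jt_j=q\nu/B\le\nu$$

now gives $B=q$ and $t_j\in\{0,1\}$. The set $J=\{j:t_j=1\}$ has $\nu$ elements and contains $i$.

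For $j\in J$, equality holds in (5), so $\rho|j\rangle$ is proportional to $\rho^{2-\alpha}|i\rangle$. All columns indexed by $J$ are thus proportional to column $i$. That column is supported on $J$, and its entries there have equal modulus. So $\rho$ has a direct summand equal, up to phases, to a multiple of $\Omega_\nu$. Remove this summand and repeat. $\blacksquare$

Some restriction at small $\alpha$ is necessary. Take $\alpha=1/6$, $k=1$, and a pure qubit with populations $(1\pm\epsilon)/2$. Then $32Q_\alpha=1+15\epsilon^2+O(\epsilon^4)$, whereas $32\Lambda_1=1+\frac{31}2\epsilon^2+O(\epsilon^4)$.

The relative entropy appears as an endpoint. Letting $\alpha\to1$ in (3) gives, for $b=C_{l1}(\rho)$,

$$C_{\rm rel}(\rho)\le(k-b)\ln k+(b-k+1)\ln(k+1).\tag{7}$$

This is again attained by $\omega_b$, and its case $k=1$ is the inequality conjectured in Ref. [5].

### B. Smallest coherence at a given $l_1$ norm

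Isotropic states minimize $C_{\rm rel}$ at fixed robustness of coherence [6], and a closely related extremal problem is solved by the duality relation of Ref. [13]. A short argument gives the corresponding result for the $l_1$ norm.

**Theorem 2.** *Let $\rho$ be a $d$-dimensional state with $C_{l1}(\rho)=b$. Then $Q_\alpha(\rho)\le Q_\alpha(\iota_{d,b})$ for all $0<\alpha<1$. Consequently $C_{\rm rel}(\rho)\ge C_{\rm rel}(\iota_{d,b})$, and*

$$C_{\rm skew}(\rho)\ge L_d(b):=1-\frac{\big(\sqrt{1+b}+\sqrt{(d-1)(d-1-b)}\,\big)^2}{d^2}.\tag{8}$$

*Proof.* At $b=0$ the state is incoherent, and at $b=d-1$ it is maximally coherent. So assume $0<b<d-1$.

Let $M_{ij}=\rho_{ij}/|\rho_{ij}|$, with $M_{ij}=1$ where $\rho_{ij}=0$. Then $M$ is Hermitian, $\|M\|\le d$, and ${\rm Tr}\,\rho M=1+b$. Take $c>d$ and an incoherent state $\delta$.

The quantity ${\rm Tr}\,\rho^\alpha\delta^{1-\alpha}$ does not decrease under a measurement [14]. Measuring in an eigenbasis of $M$ and applying Hölder's inequality, as in Ref. [15], we obtain

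$${\rm Tr}\,\rho^\alpha\delta^{1-\alpha}\le(c-1-b)^\alpha\big[{\rm Tr}\,\delta\,(c-M)^{-1/\gamma}\big]^{1-\alpha}.$$

The operator $(c-M)^{-1/\gamma}$ is a power series in $M$ with positive coefficients. Its diagonal entries therefore cannot decrease when $M$ is replaced by the all-ones matrix $d\,\Omega_d$. By (2),

$$Q_\alpha(\rho)^\alpha\le(c-1-b)^\alpha\Big[\frac{(c-d)^{-1/\gamma}+(d-1)\,c^{-1/\gamma}}{d}\Big]^{1-\alpha}.$$

The right side depends on $\rho$ only through $b$.

The state $\iota_{d,b}$ has eigenvalues $\lambda_1=(1+b)/d$ and $\lambda_2=(1-\lambda_1)/(d-1)<\lambda_1$, the latter with multiplicity $d-1$. Choose $c>d$ so that $[c/(c-d)]^{1/(1-\alpha)}=\lambda_1/\lambda_2$. Every step above is then an equality for $\rho=\iota_{d,b}$ and $\delta=I/d$. This proves the first claim. The others follow from the limit $\alpha\to1$ and from

$$Q_\alpha(\iota_{d,b})=d^{-\gamma}\big[\lambda_1^\alpha+(d-1)\lambda_2^\alpha\big]^{1/\alpha}.\qquad\blacksquare\tag{9}$$

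### C. Highly coherent states in a fixed dimension

For non-integer $b$, the state $\omega_b$ needs dimension $2\lceil b\rceil+1$. In smaller dimensions, Theorem 1 shows that the bound (4) is not attained. We now find the true maximum when $b\ge d-2$.

**Theorem 3.** *Let $d\ge3$ and $k=d-1$. Let $\rho$ be a $d$-dimensional state with $C_{l1}(\rho)\ge d-2$, and define $y$ by $1+C_{l1}(\rho)=N_y$. Then*

$$C_{\rm skew}(\rho)\le1-P_y,\qquad C_{\rm rel}(\rho)\le H_y .$$

*Both bounds are attained by $|\psi_y\rangle$. If $C_{l1}(\rho)>d-2$, only pure states attain either bound.*

*Proof.* We treat the two measures together. Write $C$ for either one, and define $F$ on $[k,d]$ by $F(N_y)=C(\psi_y)$. We must show that $C(\rho)\le F(N(\rho))$. In the steps below, $y$ is a free parameter and $n=k+y^2$.

*Step 1: pure states.* This step is of a known type [6,16], and we include a short proof. Let $p$ be a probability vector with $(\sum_i\sqrt{p_i})^2=N_y$, where $y>0$. We claim that

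$$p_i\ge y^2/n,\qquad\sum_ip_i^2\ge P_y,\qquad H(p)\le H_y ,\tag{10}$$

where $H(p)$ is the Shannon entropy.

The numbers $u_i=\sqrt{np_i}$ satisfy $\sum_iu_i=k+y$ and $\sum_iu_i^2=k+y^2$. Hence $\sum_i(1-u_i)^2=(1-y)^2$, which gives $u_i\ge y$. If $y=1$, all $u_i$ equal $1$ and we are done.

Otherwise, let $f(u)$ be $u^4$ or $u^2\ln u^2$. Let $R$ be the quadratic that agrees with $f$ at $y$ and is tangent to $f$ at $1$. Since $f'''>0$, the interpolation remainder $f(u)-R(u)$ has the sign of $(u-y)(u-1)^2$. Thus

$$\sum_if(u_i)\ge\sum_iR(u_i)=kf(1)+f(y),$$

which proves (10). This settles the theorem for pure states with $N>k$. For $N=k$, the theorem follows from (4) and (7).

*Step 2: $F$ is increasing and convex.* Put $\ell=\ln(1/y)$ and $\theta=y\ell/(1-y)$, with $\theta=1$ at $y=1$. Differentiation gives

$$F'_{\rm skew}(N_y)=\frac{2y(1+y)}{(k+y)\,n},\qquad F'_{\rm rel}(N_y)=\frac{2\theta}{k+y}.$$

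The factors $y/n$, $(1+y)/(k+y)$ and $\sqrt y/(k+y)$ increase on $[0,1]$. Moreover,

$$\frac{d\ln\theta}{d\ln y}=\frac1{1-y}-\frac1\ell\ge\frac12 ,$$

because the logarithmic mean of $y$ and $1$ is at most their arithmetic mean. So $\theta/\sqrt y$ increases, and in particular $\theta\le\sqrt y$. Both slopes therefore increase with $y$.

*Step 3: reduction to a probability vector.* Let $\rho$ be mixed, with $C(\rho)>F(k)$. That is, $1-C_{\rm skew}<1/k$ in the first case and $C_{\rm rel}>\ln k$ in the second. It suffices to prove the strict inequality $C(\rho)<F(N(\rho))$ for such states.

Let $A$ be $\sqrt\rho$ in the first case and $\rho$ in the second, rescaled to have largest eigenvalue $1$. Write $A=|v\rangle\langle v|+Z$, with $\|v\|=1$, $0\le Z\le I$ and $Z|v\rangle=0$. Put $\zeta={\rm Tr}\,Z>0$ and $s_i=A_{ii}$. Put $\lambda={\rm Tr}\,Z^2\le\min\{\zeta,\zeta^2\}$ in the first case and $\lambda=\zeta$ in the second.

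In both cases $\rho\ge|v\rangle\langle v|/(1+\lambda)$. With $\eta(t)=-t\ln t$, and using ${\rm Tr}\,\eta(Z)\ge\eta(\zeta)$, we have

$$(1+\lambda)(1-C_{\rm skew})=\sum_is_i^2,\qquad(1+\lambda)\,C_{\rm rel}\le\sum_i\eta(s_i)-\eta(\zeta).\tag{11}$$

First, $\zeta<1/k$. In the first case this follows from $1-C_{\rm skew}\ge(1+\zeta)/d$. In the second it follows from $C_{\rm rel}\le\ln d-\ln(1+\zeta)$.

Next, every $s_i$ exceeds $\zeta$. Otherwise $s$ would majorize $(1/k,\dots,1/k,\zeta)$. This would give $\sum_is_i^2\ge1/k+\zeta^2$ and $\sum_i\eta(s_i)\le\ln k+\eta(\zeta)$, contradicting $C(\rho)>F(k)$ by (11).

Evaluating $\rho$ on the vector of phases of $v$ gives

$$(1+\lambda)N(\rho)\ge\Big(\sum_i|v_i|\Big)^2=\Big(\sum_i\sqrt{s_i-Z_{ii}}\Big)^2 .$$

The function $\sum_i\sqrt{s_i-z_i}$ is concave on the simplex $z_i\ge0$, $\sum_iz_i=\zeta$, so its minimum is at a vertex $j$. Let $p_i=s_i-\zeta\delta_{ij}$. This is a probability vector, and

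$$(1+\lambda)N(\rho)\ge\Big(\sum_i\sqrt{p_i}\Big)^2 .\tag{12}$$

Introduce the non-negative increasing function $G(t)=(1+t)\ln(1+t)-t\ln t$. In terms of $p$, the right sides in (11) are

$$\sum_ip_i^2+2\zeta p_j+\zeta^2\qquad\text{and}\qquad H(p)-\zeta\,G(p_j/\zeta).$$

The assumption $C(\rho)>F(k)$ thus gives $\sum_ip_i^2<1/k$ or $H(p)>\ln k$, respectively. Monotonicity of the Rényi entropies then gives $(\sum_i\sqrt{p_i})^2>k$. So this quantity equals $N_y$ for some $y\in(0,1]$.

Put $\xi=y^2/(n\zeta)$. By (10),

$$(1+\lambda)(1-C_{\rm skew})\ge P_y+\lambda(1+2\xi),\qquad(1+\lambda)\,C_{\rm rel}\le H_y-\lambda G(\xi).\tag{13}$$

*Step 4: two scalar estimates.* We show that, in the respective cases,

$$1+2\xi>P_y+N_yF'_{\rm skew}(N_y),\qquad G(\xi)>N_yF'_{\rm rel}(N_y)-H_y .\tag{14}$$

In the first case, $\zeta<1/2$ gives $n(1+2\xi)\ge2+5y^2$. On the other hand,

$$n\big(P_y+N_yF'_{\rm skew}\big)=1+2y(1+y)+\frac{y^2(1-y^2)}n\le1+2y+3y^2 .$$

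The difference is at least $(1-y)^2+y^2>0$.

In the second case, (13) and $C_{\rm rel}>\ln k$ give $H_y-\ln k>\zeta\,[\ln k+G(\xi)]$. We also have

$$H_y-\ln k\le\frac{y^2}{n}\Big(1+\frac{y^2}k+2\ell\Big),\qquad G(\xi)\ge\xi-\xi\ln\xi .$$

Combining these three inequalities, we find

$$\xi\,\big(y^2/k+2\ell+\ln\xi\big)>\ln2 .$$

If $\xi\le y$, the left side would be at most $y^3/2+y\ell$. Since $\ell\le\sinh\ell$, this is at most $y^3/2+(1-y^2)/2\le1/2$, a contradiction. Hence $\xi>y$, and

$$G(\xi)>y\ell+(1+y)\ln(1+y).$$

Direct substitution gives

$$N_yF'_{\rm rel}-H_y=2\theta-\ln n=y\ell+(1+y)\theta-\ln n\le y\ell+(1+y)\sqrt y-\ln2 .$$

Finally, $\ln(1+y)\ge y\ln2$ implies

$$\ln2+(1+y)\ln(1+y)\ge(1+y+y^2)\ln2\ge\tfrac34(1+y)^2\ln2>(1+y)\sqrt y ,$$

where the last step uses $1+y\ge2\sqrt y$ and $\frac32\ln2>1$. This proves (14).

*Step 5: conclusion.* In both cases, (13) and (14) give

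$$C(\rho)<F(N_y)+F'(N_y)\Big(\frac{N_y}{1+\lambda}-N_y\Big).$$

The right side is the tangent of $F$ at $N_y$, evaluated at $N_y/(1+\lambda)$. By (12), this point is at most $N(\rho)$. By Step 2, the tangent is increasing and lies below $F$ on $[k,d]$. Hence $C(\rho)<F(N(\rho))$. $\blacksquare$

## V. JOINT RANGES AND THE ORDERING OF STATES

### A. Exact ranges

The states $\omega_b$, $\iota_{d,b}$ and $\psi_y$ have non-negative entries. Mixing two of them with the same $C_{l1}$ therefore preserves $C_{l1}$. By continuity, every value between the two extremes occurs.

In dimension $d\ge3$, the values of $C_{\rm skew}$ at $C_{l1}=b$ thus form exactly the interval $[L_d(b),U_d(b)]$, with

$$U_d(b)=\begin{cases}U(b),& b\le\lfloor(d-1)/2\rfloor\ \text{ or $b$ an integer},\\[2pt]1-P_y,& b=N_y-1\ge d-2 .\end{cases}$$

For the same values of $b$, the range of $C_{\rm rel}$ runs from $C_{\rm rel}(\iota_{d,b})$ to the bound (7) or to $H_y$, respectively. These cases cover all qutrit states, and all two-qubit states except those with $1<b<2$.

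Since $L_d(b)\to0$ as $d\to\infty$, the range over all dimensions is exactly $0<C_{\rm skew}\le U(b)$ for each $b>0$.

For $X$ states, apply Theorem 2 to each block and use the concavity of (9) in $b$. Together with Theorem 1, this gives the exact ranges

$$\frac{1-\sqrt{1-b^2}}2\le C_{\rm skew}\le\frac b2,\qquad\ln2-h\Big(\frac{1+b}2\Big)\le C_{\rm rel}\le b\ln2 ,\tag{15}$$

where $h$ is the binary entropy. The MNMSs attain the lower bounds and $\rho_L$ attains the upper bounds, which proves the boundaries observed in Ref. [4].

The MNMS boundary does not survive outside the $X$ family. At $b=1$, every $X$ state has $C_{\rm skew}=1/2$, while general two-qubit states go down to $L_4(1)=(2-\sqrt3)/4$.

### B. When the $l_1$ norm decides the order

Fix $d$ and two values $b,b'$. Every state with $C_{l1}=b'$ has at least as much $C_{\rm skew}$ as every state with $C_{l1}=b$ if and only if $L_d(b')\ge U_d(b)$. Inverting (8), and writing $u=U_d(b)$, this condition becomes

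$$1+b'\ge\Big(\sqrt{1-u}+\sqrt{(d-1)u}\Big)^2 .$$

For qutrits with $b=1$, for example, it is $b'\ge\frac12+\sqrt2$. Within the $X$ family, (15) gives the condition $b'\ge\sqrt{b(2-b)}$.

### C. State discrimination

For a pure-state ensemble, put $b=\sum_{i\ne j}\sqrt{p_ip_j}\,|\langle\psi_i|\psi_j\rangle|$. By (4), the pretty good measurement succeeds with probability at least

$$\max_{k\ge1}\frac{2k-b}{k(k+1)} .$$

The term $k=1$ is the Barnum–Knill bound.

No larger function of $b$ is valid, even for the optimal measurement. The ensemble with Gram matrix $\omega_b$ consists of $k$ equally likely copies of one state and $k+1$ equally likely copies of an orthogonal state. No measurement does better on it than the displayed value.

## VI. CONCLUSIONS

Over all mixed states, the largest skew information based coherence at a given $l_1$ norm is a polygon whose vertices are the maximally coherent states. The same structure holds for the Tsallis measures of order at least $1/2$. In a fixed dimension, isotropic states give the lower boundary. Once $C_{l1}\ge d-2$, pure states give the upper boundary for both $C_{\rm skew}$ and $C_{\rm rel}$. These results prove the $X$-state boundaries of Ref. [4], and they show how large a gap in $C_{l1}$ is needed to fix the order of two states.

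Two cases remain open. One is the exact upper boundary in dimension $d$ for non-integer $b$ between $\lfloor(d-1)/2\rfloor$ and $d-2$. The other is the upper boundary for $\alpha<1/2$ on the finitely many edges with $k<2\gamma$.
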